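# Peaks over threshold for long memory linear processes: limit theorems at every intermediate level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheffel, Oesting and Stupfler proved that peaks-over-threshold sums of a long memory linear process behave like a multiple of the sample mean when the threshold grows like a sufficiently small power of the sample size. For heavy tails we remove the restriction on the threshold. We prove a two-term expansion valid at every intermediate level, and find the exact condition under which their limit theorem holds. Beyond that point the limit is a totally skewed stable law or a Gaussian law, with a different rate. The same transition occurs for the Hill estimator with a random threshold. We also sharpen their general moment bound and enlarge their range of thresholds for light tails.

## 1. The problem and previous results

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be i.i.d. copies of a centred, nondegenerate variable $\varepsilon$. Put $\nu=\sup\{p:E|\varepsilon|^p<\infty\}$, assume $\nu>1$, and let $\alpha=\min(\nu,2)$. We study
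$$X_t=\sum_{j\ge0}a_j\varepsilon_{t-j},\qquad a_j\sim j^{-\beta},\qquad \beta=1-d\in(1/\alpha,1).$$
A nonzero constant in front of $j^{-\beta}$ can be absorbed into $\varepsilon$. Write $\bar F(u)=P(X_0>u)$, and let $f$ be the density of $X_0$. For a function $G$, set $G_\infty(y)=EG(X_0+y)$ and
$$\mathcal R_n(G)=\sum_{t=1}^n\big(G(X_t)-EG(X_0)-G_\infty'(0)X_t\big).$$

Scheffel, Oesting and Stupfler [1, Theorem 3.5] consider symmetric innovations with a smooth density, and functions satisfying
$$|G_n(x)|\le C(1+|x|)^{\gamma_G}1\{x>u_n\},\qquad \gamma_G<\min\Big\{\frac d\beta,\frac{\alpha\beta-1}{\alpha\beta+1}\Big\}.$$
They prove that, for every $\delta>0$,
$$\|\mathcal R_n(G_n)\|_{r_0}\le Cn^{\kappa_0+\delta},\qquad r_0=\max\Big\{\alpha\beta,\frac{\alpha+1/\beta}2\Big\},\qquad \kappa_0=1-\frac{\alpha\beta-1}{r_0}.\tag{1}$$
For regularly varying $f$ they deduce limit theorems for exceedance counts and the Hill estimator [1, Corollaries 3.8 and 3.10], provided that
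$$u_n\le n^{\theta_0-\delta},\qquad \theta_0=\frac{d+1/\alpha-\kappa_0}{\nu+1}.\tag{2}$$
Their 2026 sequel [2] proves multivariate and uniform reduction principles under the same restriction (2). To my knowledge, these are the best previous results for this problem.

Reduction principles for a fixed function are due to Ho and Hsing [3] and Koul and Surgailis [4]. For fixed functions, $\nu\beta$-stable limits occur when the coefficients are summable or the linear term vanishes; see Surgailis [5, 6] and Liu, Xiong and Xu [7]. The idea of approximating by a sum of functions of single innovations comes from these works.

Kulik [8] treats sums of extreme values under finite variance. Kulik and Soulier [9] found a threshold dichotomy in a different model, long memory stochastic volatility. Gaussian limits for the Hill estimator under mixing go back to Hsing [10], among others.

## 2. New results

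### Heavy tails

**Assumption (H).** The tail $T(x)=P(|\varepsilon|>x)$ is regularly varying with index $-\nu$, and $P(\varepsilon>x)/T(x)\to p_+\in(0,1]$. The density $f$ exists and is regularly varying at $+\infty$ with index $-\nu-1$.

The condition on $f$ is the one used in [1, 2]. It holds, for example, for stable and Student innovations. We assume neither symmetry nor smoothness of $\varepsilon$, and we allow $\nu=2$. By [11, Lemma A.3] and Karamata's theorem, $\bar F(u)/T(u)$ has a finite positive limit and $uf(u)\sim\nu\bar F(u)$.

Call $(u_n)$ *intermediate* if $u_n\to\infty$ and $\tau_n:=nT(u_n)\to\infty$. Choose $t_n$ with $nT(t_n)\to1$.

**The linear scale.** If $\nu<2$, let $b_n=t_n$. Otherwise choose $b_n$ so that $b_n^{-1}\sum_{s=1}^n\varepsilon_s\Rightarrow\mathcal N(0,1)$. In both cases $b_n$ is regularly varying with index $1/\alpha$. Put
$$\sigma_n=n^{-\beta}b_n,\qquad \ell_n=f(u_n)\,n\sigma_n .$$

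**The cluster scale.** An innovation $x\gg u_n$ causes about $(x/u_n)^{1/\beta}$ exceedances, so cluster sizes have tail index $\chi:=\nu\beta>1$. Put $q=\min(\chi,2)$ and $U_n=(|\varepsilon|/u_n)^{1/\beta}1\{|\varepsilon|>u_n\}$, and define
$$c_n=\begin{cases}(t_n/u_n)^{1/\beta},&\chi<2,\\ \text{the solution } c \text{ of } nE\min(1,U_n^2/c^2)=1,&\chi=2,\\ \sqrt{\tau_n},&\chi>2.\end{cases}$$

**Test functions.** We consider $g(x)=\int1\{x>v\}\,\mu(dv)$, where $\mu$ is a locally finite signed measure on $[1,\infty)$ such that
$$\int v^{-s_0}|\mu|(dv)<\infty\quad\text{for some }s_0<\nu/q.\tag{3}$$
Examples are $1\{x>1\}$, $\log_+x$ and $(x-1)_+$. The last one grows too fast for (1). Put $\hat g(s)=\int v^{-s}\mu(dv)$ and $H_g(x)=\sum_{j\ge0}g(a_jx)$, and define
$$S_n(g)=\sum_{t=1}^n\big(g(X_t/u_n)-Eg(X_0/u_n)\big),\qquad Z_n=\frac1{n\sigma_n}\sum_{t=1}^nX_t,$$
$$W_n(g)=\frac1{c_n}\sum_{s=1}^n\big(H_g(\varepsilon_s/u_n)-EH_g(\varepsilon/u_n)\big).$$

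**The limits.** Let
$$\phi(s)=\frac{(1-s)_+^d-(-s)_+^d}{d},\qquad \Pi(dx)=\nu\big(p_+1_{x>0}+(1-p_+)1_{x<0}\big)|x|^{-\nu-1}dx.$$
Let $\tilde{\mathcal P}$ be a compensated Poisson measure with intensity $ds\,\Pi(dx)$. Define $Z$ and $W_g$ as follows.

- If $\nu<2$, then $Z=\iint\phi(s)x\,d\tilde{\mathcal P}$. If $\nu\ge2$, then $Z\sim\mathcal N(0,\int\phi^2)$ is independent of $W_g$.
- If $\chi<2$, then $W_g=\hat g(1/\beta)\iint1_{(0,1]}(s)\,x_+^{1/\beta}\,d\tilde{\mathcal P}$. The integral is a totally right-skewed $\chi$-stable variable.
- If $\chi=2$, then $W_g\sim\mathcal N(0,p_+\hat g(1/\beta)^2)$.
- If $\chi>2$, then $W_g\sim\mathcal N(0,\int H_g^2\,d\Pi)$.

**Theorem 1.** Assume (H) and (3). For every intermediate sequence $(u_n)$,
$$E\big|S_n(g)-\hat g(\nu+1)\,\ell_nZ_n-c_nW_n(g)\big|=o(\ell_n+c_n),\tag{4}$$
and $(Z_n,W_n(g))\Rightarrow(Z,W_g)$.

Lemma 9 below shows that $c_n=\tau_n^{1/q+o(1)}$. Since $u_n\le n$ eventually,
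$$\frac{\ell_n}{c_n}=n^{o(1)}\Big(\frac{n^\theta}{u_n}\Big)^{\nu+1-\nu/q},\qquad \theta:=\frac{d+1/\alpha-1/q}{\nu+1-\nu/q}.\tag{5}$$
We have $\theta>0$, because $q\ge\alpha\beta$ gives $d+1/\alpha-1/q\ge d(1-1/(\alpha\beta))$. Also $\theta_0<\theta<1/\nu$.

**Corollary 2.** Under the assumptions of Theorem 1:

1. If $c_n/\ell_n\to\lambda\in[0,\infty)$, then $S_n(g)/\ell_n\Rightarrow\hat g(\nu+1)Z+\lambda W_g$. If $u_n\le n^{\theta-\delta}$ for some $\delta>0$, then $\lambda=0$.
2. If $c_n/\ell_n\to\infty$, in particular if $u_n\ge n^{\theta+\delta}$, then $S_n(g)/c_n\Rightarrow W_g$.
3. For $g=1_{(1,\infty)}$, the convergence $S_n(g)/\ell_n\Rightarrow Z$ obtained in [1] holds **if and only if** $c_n/\ell_n\to0$.

If $T(x)\sim Ax^{-\nu}$, $\nu\neq2$ and $\chi\ne2$, the factor $n^{o(1)}$ in (5) tends to a positive constant. The condition in part 3 is then exactly $u_n=o(n^\theta)$.

| $(\nu,d)$ | previous $\theta_0$ | critical $\theta$ | limit above $n^\theta$ |
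|---|---|---|---|
| $(1.9,\ 0.1)$ | 0.0143 | 0.0232 | skewed 1.71-stable |
| $(1.5,\ 0.25)$ | 0.0020 | 0.0238 | skewed 1.125-stable |
| $(4,\ 0.4)$ | 0.0018 | 0.1333 | Gaussian |

Next let $\hat\gamma_n=k^{-1}\sum_{i=1}^k\log(X_{n-i+1:n}/X_{n-k:n})$ be the Hill estimator.

**Theorem 3.** Assume (H), and let $k=k_n$ be any integers with $k\to\infty$ and $k/n\to0$. Define $u_n$ by $n\bar F(u_n)=k$. Put $\gamma_n=E[\log(X_0/u_n)\mid X_0>u_n]$ and $g_*(x)=(\log x-1/\nu)1\{x>1\}$. Then
$$\hat\gamma_n-\gamma_n=-\frac{\sigma_n}{(\nu+1)u_n}Z_n+\frac{c_n}kW_n(g_*)+o_P\Big(\frac{\sigma_n}{u_n}+\frac{c_n}k\Big).$$
The limit $W_{g_*}$ is nondegenerate, and $\hat g_*(1/\beta)=\beta-1/\nu>0$.

It was observed in [1] that raising the threshold speeds up convergence. Theorem 3 shows that this stops at $k=n^{1-\nu\theta+o(1)}$ and then reverses.

The simulations in [1] use $(\nu,d)=(1.9,0.1)$ and the quantile level $1-n^{-1/5}$, so $u_n$ is of order $n^{0.105}$. This lies in the skewed regime, which is consistent with the persistent skewness reported there for the Hill statistic.

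### General functions and light tails

Let $f_m$ be the density of $\sum_{j<m}a_j\varepsilon_{-j}$, and let $f_\infty=f$. The hypotheses of (1) imply the following condition [1, Lemma A.2].

**Assumption (S).** For all large $m$ and for $m=\infty$, $f_m$ is $C^1$. If $0<\gamma<\alpha-1$ and $\max(1+\gamma,1/\beta)<p<\alpha$, then, uniformly in these $m$, in $x$, and in $0<|y|\le1$,
$$|f_m'(x)|+\frac{|f_m'(x+y)-f_m'(x)|}{|y|}\le \frac{C}{(1+|x|)^{1+\gamma}},\qquad |f'(x)-f_m'(x)|\le \frac{Cm^{1/p-\beta}}{(1+|x|)^{1+\gamma}}.$$

**Theorem 4.** Assume (S). Let $0\le\gamma_G<\alpha-1$, $r\in[\alpha\beta,\alpha)$ and $\delta>0$. Uniformly over measurable $G$ with $|G(x)|\le(1+|x|)^{\gamma_G}$,
$$\|\mathcal R_n(G)\|_r\le Cn^{1-(\alpha\beta-1)/r+\delta}.$$
For symmetric $\alpha$-stable innovations with $\alpha<2$, the exponent $1-(\alpha\beta-1)/r$ cannot be lowered for any such $r$.

Taking $r=r_0$ gives (1) for a larger class of functions. Taking $r=\alpha\beta$ gives the exponent $1/(\alpha\beta)$, which is strictly below $\kappa_0$ whenever $\alpha(1-d)(1-2d)<1$. For fixed $G\in L^1\cap L^2$ and $\alpha<2$, the exponent $1/(\alpha\beta)$ appears in [7].

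**Theorem 5.** Suppose that $\varepsilon$ has all moments. Suppose also that, for some $K>0$ and all large $x$, $f$ is positive and $C^1$ with $|f'(x)|+\bar F(x)\le x^Kf(x)$. If $u_n\to\infty$ and $\bar F(u_n)\ge n^{-2d+\delta}$ for some $\delta>0$, then
$$\|\mathcal R_n(1_{(u_n,\infty)})\|_1=o(\ell_n),\qquad\text{and hence}\qquad S_n(1_{(1,\infty)})/\ell_n\Rightarrow\mathcal N\big(0,\textstyle\int\phi^2\big).$$

The corresponding result [1, Corollary 3.12] has the exponent $1/2+d-\kappa_0<d/2$ in place of $2d$. We do not determine the light-tailed limit beyond the range of Theorem 5.

## 3. Three tools

We use Potter's bounds and Karamata's theorem [12] freely. Let $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$, $\bar m=\max(m,1)$ and $\sigma_0=1$. Write
$$\xi_j=a_j\varepsilon_{-j},\qquad V_m=\sum_{j<m}\xi_j,\qquad Y_m=\sum_{j\ge m}\xi_j,\qquad \bar F_m(x)=P(V_m>x).$$
The von Bahr–Esseen inequality [13] states that $E|\sum_i\eta_i|^p\le2\sum_iE|\eta_i|^p$ for martingale differences $\eta_i$ and $1\le p\le2$.

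### A dyadic inequality

The first tool is in the spirit of McLeish [14] and Peligrad and Utev [15]. It allows small and large fluctuations to be measured in different norms.

**Lemma 6.** Let $D_t=\Phi(\varepsilon_t,\varepsilon_{t-1},\dots)$ be integrable. Let $2\le M\le n$ be a power of two, and put $\mathcal D_M=\{0,1,2,4,\dots,M/2\}$. Suppose that for $m\in\mathcal D_M$,
$$E[D_0\mid\mathcal F_{-m}]=A_m+B_m+\text{constant},$$
where $A_m$ and $B_m$ are $\mathcal F_{-m}$-measurable. If $p,p'\in[1,2]$ and $1\le r\le\min(p,p')$, then
$$\Big\|\sum_{t=1}^nD_t\Big\|_r\le8\sum_{m\in\mathcal D_M}\Big(n^{1/p}\bar m^{1-1/p}\|A_m\|_p+n^{1/p'}\bar m^{1-1/p'}\|B_m\|_{p'}\Big)+n\big\|E[D_0\mid\mathcal F_{-M}]\big\|_r .$$

*Proof.* By telescoping,
$$D_t=\sum_{m\in\mathcal D_M}\big(E[D_t\mid\mathcal F_{t-m}]-E[D_t\mid\mathcal F_{t-m-\bar m}]\big)+E[D_t\mid\mathcal F_{t-M}].$$
Let $A_{m,t}$ be $A_m$ shifted in time by $t$. The $m$-th difference equals $A_{m,t}-E[A_{m,t}\mid\mathcal F_{t-m-\bar m}]$ plus the same expression for $B_m$.

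Along each residue class of $t$ modulo $\bar m$, these expressions are martingale differences. There are $\bar m$ classes, each with at most $2n/\bar m$ terms. So the sum of the $A_m$ terms has $L^p$ norm at most $\bar m(4n/\bar m)^{1/p}\,2\|A_m\|_p$. The $B_m$ terms are treated in the same way. ∎

### Weighted sums

In the rest of this section, either (H) holds, or $E\varepsilon^2<\infty$ and $f$ exists. Let $e^{\psi}$ be the characteristic function of the centred stable limit of $b_n^{-1}\sum_{s=1}^n\varepsilon_s$. The next fact is standard.

**Lemma 7.** Let $w_n(s)=w_{n,\lceil ns\rceil}$ satisfy $|w_n(s)|\le C(1+|s|)^{-\beta}$ and $w_n\to w$ a.e. Then $b_n^{-1}\sum_iw_{n,i}\varepsilon_i$ is bounded in $L^p$ for every $p<\alpha$. It converges to the law with characteristic function $\exp\int\psi(tw(s))\,ds$.

*Proof.* Near zero let $\psi_0(t)=\log Ee^{it\varepsilon}$. Then $n\psi_0(t/b_n)\to\psi(t)$ locally uniformly, and $|\psi_0|$ is regularly varying at zero with index $\alpha$ [16, Theorem 2.6.5]. For $p'\in(1/\beta,\alpha)$, Potter's bounds therefore give $n|\psi_0(t/b_n)|\le C|t|^{p'}$ for bounded $t$ and large $n$.

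The characteristic function of the sum is $\varphi_n(t)=\exp\int n\psi_0(tw_n(s)/b_n)\,ds$. It converges by dominated convergence, and $|1-\varphi_n(t)|\le C|t|^{p'}$. The $p$-th absolute moment is a constant times $\int(1-\operatorname{Re}\varphi_n(t))|t|^{-1-p}dt$, which is bounded for $p<p'$. ∎

Applied to $w_{n,i}=n^{-d}\sum_{t=\max(1,i)}^na_{t-i}$, the lemma gives $Z_n\Rightarrow Z$. Applied to $Y_m$, it gives
$$\|Y_m\|_p\le C_p\sigma_m\quad(p<\alpha),\qquad \zeta_m:=Y_m/\sigma_m\Rightarrow\zeta .\tag{6}$$
Here $\zeta$ is centred, nondegenerate and stable. In particular it has a density, and its characteristic function has no zeros.

Choose $K_0$ with $P(|Y_m|\le K_0\sigma_m)\ge1/2$ for all $m$. Since $V_m$ and $Y_m$ are independent,
$$P(x\le V_m\le x')\le2P(x-K_0\sigma_m\le X_0\le x'+K_0\sigma_m).\tag{7}$$

Except in the proof of Theorem 4, we now fix $p\in(1/\beta,\alpha)$ such that $2\eta_0:=d+1/\alpha-1/p>0$. The sequence $m^{1-1/p}\sigma_m$ is regularly varying with index $2\eta_0$, so
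$$\sum_{m\in\mathcal D_M}n^{1/p}\bar m^{1-1/p}\sigma_m\le C(M/n)^{\eta_0}\,n\sigma_n.\tag{8}$$

### Linearisation without smoothness

Put
$$Q_m=\bar F_m(u-Y_m)-\bar F(u)-f(u)Y_m .$$

**Lemma 8.** Let $m,u,w$ depend on $n$, with $m\to\infty$, $w/\sigma_m\to\infty$ and $f(u)>0$. Suppose that:

- $f\le Cf(u)$ on $[u-2w,u+2w]$;
- $f(u+\sigma_my)/f(u)\to1$ for every $y$;
- $P(|Y_m|>w/2)=o(\sigma_mf(u))$.

Then $\|Q_m\|_1=o(\sigma_mf(u))$.

*Proof.* Define
$$h_n(y)=\frac{\bar F_m(u-\sigma_my)-\bar F_m(u)}{\sigma_mf(u)}.$$
This function is nondecreasing, vanishes at $0$, and satisfies $|h_n|\le1/(\sigma_mf(u))$. By (7),
$$|h_n(y)-h_n(y')|\le C(1+|y-y'|)\qquad\text{for }|y|,|y'|\le w/\sigma_m .$$
By Helly's theorem, every subsequence has a further subsequence along which $h_n$ converges to a nondecreasing function $h$ at its continuity points. The limit satisfies the same inequality on all of $\mathbb R$. It suffices to prove the claim along such a subsequence.

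By Skorokhod's representation we may assume that $\zeta_m\to\zeta$ a.s. Fix $y$. Since the $h_n$ are monotone and $\zeta$ has a density, $h_n(y+\zeta_m)\to h(y+\zeta)$ a.s.

This convergence also holds in $L^1$. On $\{\sigma_m|\zeta_m|\le w/2\}$ the variables are eventually bounded by $C(1+|y|+|\zeta_m|)$, which is uniformly integrable by (6). The complementary event contributes $o(1)$ by the third hypothesis.

On the other hand, the first two hypotheses give
$$Eh_n(y+\zeta_m)-Eh_n(\zeta_m)=\frac{\bar F(u-\sigma_my)-\bar F(u)}{\sigma_mf(u)}\to y.$$
So $h_*(y)=h(y)-y-Eh(\zeta)$ satisfies $Eh_*(y+\zeta)=0$ for every $y$. It is bounded, because
$$|h_*(y)|=|E(h_*(y)-h_*(y+\zeta))|\le C(1+E|\zeta|).$$

Wiener's Tauberian theorem states that the translates of an integrable function with zero-free Fourier transform span a dense subspace of $L^1(\mathbb R)$. Applied to the density of $\zeta$, it gives $h_*=0$ a.e. Therefore
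$$\frac{Q_m}{\sigma_mf(u)}=h_n(\zeta_m)-Eh_n(\zeta_m)-\zeta_m\to h_*(\zeta)=0\quad\text{in }L^1.\qquad∎$$

## 4. Proof of the expansion (4)

Assume (H) throughout Sections 4–6.

**Lemma 9.** Let $(u_n)$ be intermediate.

(a) We have $c_n=\tau_n^{1/q+o(1)}$. Replacing $u_n$ by $v_nu_n$, where $v_n\to v\in(0,\infty)$, changes $c_n$ and $\ell_n$ by at most bounded factors.

(b) If $\chi\le2$, then
$$\tau_n=o(c_n^2),\qquad nE[U_n^2;U_n\le c_n]=O(c_n^2),\qquad nE[U_n;U_n>c_n]=O(c_n).$$

(c) If $\chi=2$, then $nP(U_n>\eta c_n)\to0$ for every $\eta>0$, and $nE[U_n;U_n>c_n]=o(c_n)$.

*Proof.* The case $\chi>2$ and the statement about $\ell_n$ are immediate. If $\chi<2$, then $\tau_n\sim T(u_n)/T(t_n)=(t_n/u_n)^{\nu+o(1)}$, which gives (a). Moreover $\{U_n>c_n\}=\{|\varepsilon|>t_n\}$, so (b) follows from Karamata's theorem.

Let $\chi=2$. Once $\tau_n>1$, the defining equation has a unique solution $c_n>1$, and it reads
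$$c_n^2=\tau_n+n\int_1^{c_n}2y\,T(u_ny^\beta)\,dy .$$
Thus $c_n\ge\sqrt{\tau_n}\to\infty$. Since $T(xy^\beta)/T(x)\to y^{-2}$, Fatou's lemma gives $c_n^2/\tau_n\to\infty$. Potter's bounds give $c_n^2\le C_\delta\tau_nc_n^\delta$ for every $\delta>0$. Hence $c_n=\tau_n^{1/2+o(1)}$.

Substituting $y=c_nz$ gives
$$1\ge nP(U_n>c_n)\int_{1/c_n}^12z\,\frac{T(u_nc_n^\beta z^\beta)}{T(u_nc_n^\beta)}\,dz .$$
The integral tends to infinity by Fatou's lemma, so $nP(U_n>c_n)\to0$. Regular variation and the Karamata bound $E[U_n;U_n>c_n]\le Cc_nP(U_n>c_n)$ now give (c). The truncated second moment in (b) is at most $c_n^2$ by definition.

Finally, $c_n$ is nonincreasing in $u_n$. Halving $u_n$ multiplies $nE\min(1,U_n^2/c^2)$ by at most a constant $C$, uniformly in $c$. At $c=Kc_n$ the result is at most $C(K^{-2}+o(1))$, which is below $1$ for large $K$. So $c_n$ grows by at most the factor $K$. This completes (a). ∎

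The next lemma says that a large value of $Y_m$ is due to a single innovation, with an error that saves a power of $u$. Put
$$\Delta_m=\bar F_m(u-Y_m)-\bar F_m(u),\qquad J_m=\sum_{j\ge m}1\{\xi_j>u\},$$
$$A_m=\Delta_m1\{|Y_m|\le u/4\}-f(u)Y_m,\qquad B_m=\Delta_m1\{|Y_m|>u/4\}-J_m .$$

**Lemma 10.** Let $r\in(1/\beta,\nu)$ and $\omega_m=\bar m^{1-r\beta}$. There are $C$ and $u_0$ such that, for all $u\ge u_0$ and $m\ge0$,
$$\|A_m\|_p\le Cf(u)\sigma_m,\tag{9}$$
$$EJ_m+P(|Y_m|>u/8)\le Cu^{-r}\omega_m,\tag{10}$$
$$E|B_m|^q\le Cu^{-r-1/4}\omega_m.\tag{11}$$

*Proof.* The sequence $\sigma_m$ is bounded, and $f\le Cf(u)$ on $[u/2,3u/2]$. So (7) gives $|\Delta_m|\le Cf(u)(|Y_m|+\sigma_m)$ when $|Y_m|\le u/4$. Together with (6), this proves (9).

By Markov's inequality,
$$\Lambda(x):=\sum_{j\ge m}P(|\xi_j|>x)\le Cx^{-r}\omega_m .$$
Let $h=u^{3/4}$ and $b=h/K$, where $K$ is a large constant. Consider the events
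$$E_1=\{|\xi_j|>b\text{ for at least two }j\ge m\},$$
$$E_2=\Big\{\Big|\sum_{j\ge m}\xi_j1\{|\xi_j|\le b\}\Big|>h\Big\},$$
$$E_3=\{|\xi_j-u|\le2h\text{ for some }j\ge m\}.$$
We show that each has probability at most $Cu^{-r-1/4}\omega_m$.

*The event $E_1$.* We have $P(E_1)\le\Lambda(b)^2\le Cu^{-3r/2}\omega_m$, and $r>1$.

*The event $E_2$.* Let $s=\sum_{j\ge m}E|\xi_j|^p\le C\bar m^{1-p\beta}$. Since $E\xi_j=0$, the mean of the truncated sum has modulus at most $b^{1-p}s\le h/2$. Its variance is at most $b^{2-p}s$.

For independent centred summands bounded by $a$, with total variance at most $v$, Bennett's inequality gives $P(|\sum|>x)\le2(ev/(ax))^{x/a}$. With $a=2b$ and $x=h/2$,
$$P(E_2)\le C_K\big(u^{-3p/4}\bar m^{1-p\beta}\big)^{K/4}.$$
Since $p\beta>1$, this is small enough when $K$ is large.

*The event $E_3$.* For fixed $j$, the variables $\xi_j$ and $X_0-\xi_j$ are independent. As in (7), it follows that
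$$P(|\xi_j-x|\le y)\le C_j\,yx^{-r-1}\qquad(x\text{ large},\ 1\le y\le x/4).$$
Fix $i$ with $a_i>0$. All but finitely many $j$ satisfy $0<a_j\le a_i$. For these, with $\lambda=a_i/a_j\ge1$,
$$P(|\xi_j-u|\le2h)=P(|\xi_i-\lambda u|\le2\lambda h)\le C|a_j|^ru^{-r-1/4}.$$
For the finitely many other $j$, the same bound follows from the previous display, or is trivial if $a_j=0$. Summing over $j\ge m$ bounds $P(E_3)$.

Outside $E_1\cup E_2$, the inequality $|Y_m|>u/8$ forces $|\xi_j|>u/16$ for some $j\ge m$. Since also $EJ_m\le\Lambda(u)$, this proves (10).

For (11), first work outside $E_1\cup E_2\cup E_3$. If no $|\xi_j|$ with $j\ge m$ exceeds $b$, then $B_m=0$. Otherwise exactly one term $\xi$ does, and $|Y_m-\xi|\le h$. There are two cases.

- If $\xi>u+2h$, then $J_m=1$ and $u-Y_m<-h$. Hence $|B_m|\le P(V_m\le-h)+P(V_m>u)$.
- If $\xi<u-2h$, then $J_m=0$ and $u-Y_m>h$. Hence $|B_m|\le P(V_m>h)1\{|Y_m|>u/4\}$.

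Since $\sup_mE|V_m|<\infty$, both cases give $|B_m|\le Ch^{-1}1\{|Y_m|>u/4\}$. By (10), this contributes at most $Cu^{-r-3/4}\omega_m$ to $E|B_m|^q$.

On $E_1\cup E_2\cup E_3$, use $|B_m|^q\le(1+J_m)^2\le4+5J_m(J_m-1)$ and $EJ_m(J_m-1)\le\Lambda(u)^2$. This proves (11). ∎

We can now prove (4). Let $N(x)=\#\{j\ge0:a_jx>1\}$ and
$$R_n(u)=\sum_{t=1}^n\big(1\{X_t>u\}-\bar F(u)-f(u)X_t\big)-\sum_{s=1}^n\big(N(\varepsilon_s/u)-EN(\varepsilon/u)\big).$$
Fix $\delta>0$ smaller than each of the positive numbers
$$\tfrac14,\qquad q-1,\qquad \nu-\nu/q,\qquad \theta/32,\qquad (q+1/q-2)/2 .$$
Put $r=\nu-\delta$, so that $r\beta\ge q-\delta>1$, and define
$$e_n(u)=n^\delta\big(nu^{-r-1/4}\big)^{1/q}+u^{-r}n^{2-q+\delta}.$$

**Step 1: a bound uniform in $u\ge u_0$.** Set
$$D_t=1\{X_t>u\}-\bar F(u)-f(u)X_t-\sum_{j\ge0}\big(1\{a_j\varepsilon_{t-j}>u\}-P(\xi_j>u)\big).$$
The index sets $\{1,\dots,n\}$ and $\{1-j,\dots,n-j\}$ differ in $2\min(j,n)$ points. Therefore
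$$\Big\|R_n(u)-\sum_{t=1}^nD_t\Big\|_1\le Cu^{-r}\sum_{j\ge1}\min(j,n)j^{-(q-\delta)}\le Ce_n(u).$$
Furthermore,
$$E[D_0\mid\mathcal F_{-m}]=Q_m-(J_m-EJ_m)=A_m+B_m+\text{constant}.$$

Fix $\rho\in(0,1]$, and let $M$ be the power of two in $(\rho n/2,\rho n]$. By (11),
$$\sum_{m\in\mathcal D_M}n^{1/q}\bar m^{1-1/q}\|B_m\|_q\le C\big(nu^{-r-1/4}\big)^{1/q}\sum_{m\in\mathcal D_M}\bar m^{1-r\beta/q}\le Ce_n(u).$$
By (10),
$$nEJ_M+nP(|Y_M|>u/8)\le C_\rho e_n(u).\tag{12}$$
Apply Lemma 6 in $L^1$ with exponents $p$ and $q$, and use (8) and (9). This gives
$$\|R_n(u)\|_1\le C\rho^{\eta_0}f(u)n\sigma_n+C_\rho e_n(u)+n\|Q_M\|_1,\tag{13}$$
where $C$ does not depend on $\rho$.

The variable $Q_M$ is the centred version of $A_M+\Delta_M1\{|Y_M|>u/4\}$, and $|\Delta_M|\le1$. Taking $\rho=1$ and using (9) and (12), we obtain
$$\|R_n(u)\|_1\le C\big(f(u)n\sigma_n+e_n(u)\big)\qquad(u\ge u_0,\ n\ge2).\tag{14}$$

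**Step 2: $e_n(u_n)=o(\ell_n+c_n)$.** Eventually $u_n\le n$ and $1\le\tau_n\le n$. So $nu_n^{-r}\le\tau_nn^{\delta+o(1)}$ and $\tau_n^{1/q}=c_nn^{o(1)}$. It follows that
$$e_n(u_n)\le c_nn^{2\delta+o(1)}\big(u_n^{-1/8}+n^{2-q-1/q}\big).$$
The second term is $o(c_n)$ by the choice of $\delta$. The first is $o(c_n)$ when $u_n\ge n^{\theta/2}$. When $u_n<n^{\theta/2}$, (5) gives $c_n\le\ell_nn^{-\theta/2+o(1)}$, so the first term is $o(\ell_n)$.

**Step 3: indicators.** We claim that
$$\|R_n(u_n)\|_1=o(\ell_n+c_n).\tag{15}$$
By passing to subsequences, we may assume that either $\ell_n=o(c_n)$ or $c_n=O(\ell_n)$. In the first case, (14) and Step 2 suffice.

In the second case, fix $\rho$. Then (12) and Step 2 give
$$P(|Y_M|>u_n/8)=o(\ell_n/n)=o(f(u_n)\sigma_M).$$
So Lemma 8 applies with $w=u_n/4$, and $n\|Q_M\|_1=o(\ell_n)$. By (13), $\limsup_n\|R_n(u_n)\|_1/\ell_n\le C\rho^{\eta_0}$. Letting $\rho\downarrow0$ proves (15).

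**Step 4: general $g$.** Since $H_g(x)=\int N(x/v)\mu(dv)$, Fubini's theorem gives
$$S_n(g)-\ell_nZ_n\int\frac{f(u_nv)}{f(u_n)}\mu(dv)-c_nW_n(g)=\int R_n(u_nv)\,\mu(dv).$$
For each fixed $v\ge1$, we have $\|R_n(u_nv)\|_1/(\ell_n+c_n)\to0$ by (15) and Lemma 9(a).

Also $f(u_nv)\le Cv^{-\nu}f(u_n)$ and $e_n(u_nv)\le v^{-\nu/q}e_n(u_n)$. By (14) and Step 2, the same ratio is therefore at most $Cv^{-\nu/q}$. By (3) and dominated convergence, the right side has $L^1$ norm $o(\ell_n+c_n)$.

Likewise, the integral on the left tends to $\hat g(\nu+1)$. Since $Z_n$ is bounded in $L^1$, (4) follows. ∎

## 5. The limit laws

We prove the joint convergence in Theorem 1. For use in Section 6, we also show that whenever $v_n\to1$,
$$\frac1{c_n}\sum_{s=1}^n\big(I_{n,s}-EI_{n,s}\big)\to0\ \text{ in probability},\qquad I_{n,s}=N\Big(\frac{\varepsilon_s}{u_nv_n}\Big)-N\Big(\frac{\varepsilon_s}{u_n}\Big).\tag{16}$$

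Since $a_j\sim j^{-\beta}$, there is $x_0\in(0,1)$ such that
$$N(x)\le C|x|^{1/\beta}1\{|x|>x_0\},\qquad N(x)=x_+^{1/\beta}+o(|x|^{1/\beta})\quad(|x|\to\infty).\tag{17}$$

The part of $Z_n$ that involves $(\varepsilon_s)_{s\le0}$ is independent of all the other terms, and it converges by Lemma 7. So it suffices to treat $W_n(g)$ jointly with
$$Z_n'=b_n^{-1}\sum_{s=1}^nw_{n,s}\varepsilon_s,\qquad\text{where }\max_{1\le s\le n}|w_{n,s}-\phi(s/n)|\to0.$$

**The case $\chi>2$.** We may take $s_0\in[1/\beta,\nu/2)$ in (3). Then (17) gives $|H_g(x)|\le C|x|^{s_0}1\{|x|>x_0\}$. Also $H_g$ is continuous outside a countable set.

For small $\eta>0$, Karamata's theorem gives $E|H_g(\varepsilon/u)|^{2+\eta}=O(T(u))$. The measures $P(\varepsilon/u\in\cdot)/T(u)$ converge to $\Pi$ away from zero. Hence
$$EH_g(\varepsilon/u)^2/T(u)\to\int H_g^2\,d\Pi,\qquad EH_g(\varepsilon/u)=O(T(u)).$$
So the variance of $W_n(g)$ converges to that of $W_g$. Lyapunov's condition holds because $\tau_n\to\infty$.

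Here $\nu>2$, so $Z_n'$ satisfies Lindeberg's condition. By the Cauchy–Schwarz inequality,
$$|\operatorname{Cov}(Z_n',W_n(g))|\le C\,E[\varepsilon^2;|\varepsilon|>x_0u_n]^{1/2}\to0.\tag{18}$$
The bivariate Lindeberg–Feller theorem gives the joint limit.

For (16), note that $N(\lambda x)$ is nondecreasing in $\lambda>0$. For every small $\eta>0$, the upper limit of the variance in (16) is thus at most $\int(N((1+\eta)x)-N((1-\eta)x))^2\,\Pi(dx)$. This tends to zero as $\eta\downarrow0$.

**A reduction for $\chi\le2$.** Now $\nu/q=1/\beta$. By (3), (17) and dominated convergence,
$$H_g(x)=\hat g(1/\beta)x_+^{1/\beta}+o(|x|^{1/\beta}).\tag{19}$$
Let $v_n\to1$ and $\Gamma_n(x)=H_g(x/v_n)-\hat g(1/\beta)x_+^{1/\beta}1\{x>1\}$. Given $\eta>0$, choose $K>1$ such that $|\Gamma_n(x)|\le\eta|x|^{1/\beta}$ for $|x|>K$ and large $n$. Split the centred sum of the $\Gamma_n(\varepsilon_s/u_n)$ into two parts.

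- On $|x|\le K$, the functions $\Gamma_n$ are uniformly bounded and vanish in a fixed neighbourhood of zero. This part has variance $O(\tau_n)=o(c_n^2)$.
- By Lemma 9(b), the other part has $L^1$ norm at most
$$\eta\big(nE[U_n^2;U_n\le c_n]\big)^{1/2}+2\eta\,nE[U_n;U_n>c_n]\le C\eta c_n.$$

So the centred sum is $o_P(c_n)$. Comparing $v_n$ with the constant sequence $1$ proves (16). We also obtain $W_n(g)=\hat g(1/\beta)W_n^*+o_P(1)$, where
$$W_n^*=\frac1{c_n}\sum_{s=1}^n(U^+_{n,s}-EU^+_{n,s}),\qquad U^+_{n,s}=(\varepsilon_s/u_n)_+^{1/\beta}1\{\varepsilon_s>u_n\}.$$

**The case $\chi=2$.** By Lemma 9(c), we may replace $U^+_{n,s}$ by $U^+_{n,s}1\{U^+_{n,s}\le c_n\}$, and the truncated array satisfies Lindeberg's condition.

Uniformly in $y\ge0$, we have $P(U^+_{n,1}>y)\sim p_+P(U_n>y)$. The definition of $c_n$ and Lemma 9(c) therefore give
$$nc_n^{-2}E[(U^+_{n,1})^2;U^+_{n,1}\le c_n]\to p_+ .$$
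The squared means are negligible, because $P(U_n>0)\to0$. Again $\nu>2$, and (18) holds for the truncated array. The Lindeberg–Feller theorem applies as before.

**The case $\chi<2$.** Karamata's theorem gives
$$nE[(|\varepsilon|/u_n)^{2/\beta};|\varepsilon|\le u_n]=O(\tau_n)=o(c_n^2).$$
So, up to $o_P(1)$, $W_n^*$ is the centred sum of the variables $(\varepsilon_s/t_n)_+^{1/\beta}$.

The point processes $\sum_{s=1}^n\delta_{(s/n,\varepsilon_s/t_n)}$ converge to a Poisson process with intensity $ds\,\Pi(dx)$ [17]. Restrict the centred sum to $|\varepsilon_s|>\eta t_n$. It then converges to the corresponding compensated Poisson integral; the means converge because $1/\beta<\nu$. The omitted part has limiting variance $O(\eta^{2/\beta-\nu})$. Letting $\eta\downarrow0$ gives the limit of $W_n^*$.

If $\nu<2$, the same argument applies simultaneously to $Z_n'$, whose omitted part has limiting variance $O(\eta^{2-\nu})$. This gives the stated joint limit.

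If $\nu\ge2$, the pairs $(Z_n',W_n^*)$ are tight row sums of an infinitesimal array of independent vectors. Every subsequential limit is therefore infinitely divisible. Its first marginal is Gaussian, so its Lévy measure is carried by the second axis. Its second marginal has no Gaussian part, so its Gaussian part is carried by the first axis. Hence the coordinates are independent. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Only the necessity in part 3 remains. Suppose that $c_n/\ell_n\to\lambda\in(0,\infty]$ along a subsequence. For $g=1_{(1,\infty)}$, the limit $W_g$ is nondegenerate. If $\lambda=\infty$, then $S_n(g)/\ell_n$ is not tight.

Otherwise the limit is $Z+\lambda W_g$. For $\nu\ge2$, its law differs from that of $Z$ by independence. For $\nu<2$, it has an infinite absolute moment of order $\chi<\nu$, whereas $Z$ does not. ∎

## 6. Proof of Theorem 3

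Let $K_n(v)=k^{-1}\#\{1\le t\le n:X_t>u_nv\}$ and $\delta_n=(\ell_n+c_n)/k$. Since $\ell_n/k\sim\nu\sigma_n/u_n$ and $c_n=k^{1/q+o(1)}$, we have $\delta_n\to0$. By Theorem 1, $\Theta_n=(K_n(1)-1)/\delta_n$ is tight.

Fix $y$ and put $v_n=1+y\delta_n$. Regular variation of $f$ gives $EK_n(v_n)=1-\nu y\delta_n+o(\delta_n)$. Apply (15) at the thresholds $u_nv_n$ and $u_n$. Using (16) and $f(u_nv_n)\sim f(u_n)$, we get
$$\frac{K_n(1+y\delta_n)-K_n(1)}{\delta_n}\to-\nu y\quad\text{in probability}.\tag{20}$$
The left side is monotone in $y$ and the limit is continuous. So (20) holds uniformly on compact sets.

Let $\hat v=X_{n-k:n}/u_n$. Then $\hat v\le v$ if and only if $K_n(v)\le1$. Evaluating (20) at $y=\Theta_n/\nu\pm\eta$, for arbitrary $\eta>0$, gives
$$\hat v-1=(K_n(1)-1)/\nu+o_P(\delta_n).$$
In particular, $K_n=1+o_P(1)$ uniformly between $1$ and $\hat v$. With probability tending to one, $\hat v>0$ and
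$$\hat\gamma_n=\int_{\hat v}^\infty K_n(v)\frac{dv}v=\int_1^\infty K_n(v)\frac{dv}v-\frac{K_n(1)-1}\nu+o_P(\delta_n).$$
That is, $\hat\gamma_n-\gamma_n=S_n(g_*)/k+o_P(\delta_n)$.

The function $g_*$ satisfies (3) for every small $s_0>0$, and $\hat g_*(s)=1/s-1/\nu$. So Theorem 1 gives the expansion. Relation (19) holds for $g_*$ for every $\chi$, and $\hat g_*(1/\beta)>0$. Hence $W_{g_*}$ is nondegenerate in all three cases. ∎

## 7. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** Choose $\gamma\in(\gamma_G,\alpha-1)$ and $p\in(\max\{r,1+\gamma,1/\beta\},\alpha)$. Let $G_m(y)=EG(V_m+y)$.

For large $m$, (S) allows differentiation under the integral in $G_m(y)=\int G(x)f_m(x-y)\,dx$. It gives
$$|G_m'(0)|\le C,\qquad |G_m'(y)-G_m'(0)|\le C|y|\quad(|y|\le1),\qquad |G_m'(0)-G_\infty'(0)|\le Cm^{1/p-\beta}.$$
Also $|G_m(y)|\le C(1+|y|)$, because $\gamma_G<1$. As $1\le p/r\le2$, we conclude that
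$$|G_m(y)-G_m(0)-yG_m'(0)|\le C\min(|y|,y^2)\le C|y|^{p/r}.$$

Now take $A_m=G_m(Y_m)-G_m(0)-G_\infty'(0)Y_m$. The von Bahr–Esseen inequality gives $E|Y_m|^p\le C\bar m^{1-p\beta}$. Hence
$$\|A_m\|_r\le C\bar m^{(1-p\beta)/r}+C\bar m^{2(1-p\beta)/p}\le C\bar m^{(1-p\beta)/r}.$$
For the finitely many small $m$, the same bound follows from $|G_m(y)|\le C(1+|y|)$.

Let $D_t$ be the summands of $\mathcal R_n(G)$. Then $E[D_0\mid\mathcal F_{-m}]=A_m-EA_m$. Apply Lemma 6 with all exponents equal to $r$, with $B_m=0$, and with $M\in(n/2,n]$. Since $p\beta<r$,
$$\|\mathcal R_n(G)\|_r\le Cn^{1/r}\sum_{m\in\mathcal D_M\cup\{M\}}\bar m^{1-p\beta/r}\le Cn^{1-(p\beta-1)/r}.$$
Taking $p$ close to $\alpha$ proves the upper bound.

For optimality, let $\varepsilon$ be symmetric $\alpha$-stable with $\alpha<2$. Take $u=\log n$ and $G=1_{(u,\infty)}$. For $-2n<s\le-n$, let
$$E_s=\{8un^\beta<\varepsilon_s\le9un^\beta\}.$$
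For large $n$, on $E_s$ we have $2u\le a_{t-s}\varepsilon_s\le18u$ for all $1\le t\le n$. The variable $X_t-a_{t-s}\varepsilon_s$ is centred, independent of $\varepsilon_s$, and bounded in $L^1$. Therefore
$$E[\mathcal R_n(G)\mid E_s]\ge n\big(1-C/u-\bar F(u)-18uf(u)\big)\ge n/2 .$$

The count $L=\sum_s1_{E_s}$ is binomial with mean $\pi_n\asymp n^{1-\alpha\beta}u^{-\alpha}\to0$. So each of its moments of positive order is $O(\pi_n)$. By Hölder's inequality,
$$n\pi_n/2\le E[\mathcal R_n(G)L]\le C\|\mathcal R_n(G)\|_r\,\pi_n^{1-1/r}.$$
Thus $\|\mathcal R_n(G)\|_r\ge c\,n^{1-(\alpha\beta-1)/r}(\log n)^{-\alpha/r}$ for some $c>0$. ∎

**Proof of Theorem 5.** Write $u=u_n$. Here $\sigma_m\asymp m^{d-1/2}$. Since $X_0$ has all moments and $\bar F(u)\ge1/n$, we have $u=n^{o(1)}$. Consequently
$$\ell_n\ge n^{d+1/2+o(1)}\bar F(u)\ge n^{\delta/2+o(1)}\sqrt{n\bar F(u)}\to\infty .\tag{21}$$
Fix $\rho\in(0,1]$, and let $M$ be the power of two in $(\rho n/2,\rho n]$. We apply Lemma 6 in $L^1$, with exponents $p$ and $2$, to $D_t=1\{X_t>u\}-\bar F(u)-f(u)X_t$.

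For $m\le n^{\delta/2}$, take $A_m=-f(u)Y_m$ and $B_m=\bar F_m(u-Y_m)$. Then $EB_m^2\le\bar F(u)$. These $B_m$ contribute at most $Cn^{\delta/4}\sqrt{n\bar F(u)}$, which is $o(\ell_n)$ by (21).

For $m>n^{\delta/2}$, put $w=u^{-K}$ and take
$$A_m=\Delta_m1\{|Y_m|\le w\}-f(u)Y_m,\qquad B_m=\Delta_m1\{|Y_m|>w\},$$
with $\Delta_m$ as in Section 4. On $[u-2w,u+2w]$ we have $|(\log f)'|\le C/w$, and so $f\le Cf(u)$. Also $\sigma_m/w\le n^{-c}$ for some $c>0$.

The Marcinkiewicz–Zygmund inequality gives $\|Y_m\|_s\le C_s\sigma_m$ for every $s\ge2$. Hence $P(|Y_m|>w/2)\le n^{-10}$ for large $n$, and these $B_m$ contribute $o(1)$.

In both ranges, (6) and (7) give $\|A_m\|_p\le Cf(u)\sigma_m$. By (8), the $A_m$ contribute at most $C\rho^{\eta_0}\ell_n$.

The bounds above also verify the hypotheses of Lemma 8 at $m=M$. So the last term in Lemma 6 is $n\|Q_M\|_1=o(\ell_n)$. Let $n\to\infty$ and then $\rho\downarrow0$ to obtain the $L^1$ bound. The limit law follows from $Z_n\Rightarrow\mathcal N(0,\int\phi^2)$. ∎
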